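# FLAT PENCILS OF METRICS BEYOND THE REGULAR CASE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubrovin proved that a quasihomogeneous flat pencil of metrics comes from a unique Frobenius manifold when an operator $R$, built from the Euler vector field, is invertible. We show that this hypothesis cannot be dropped, and we find its optimal replacement. We list all triples (flat metric, unity, Euler field) for which every pencil is Frobenius on an open dense set. For each remaining triple we construct a pencil with no Frobenius structure on any open set, and another with infinitely many. For an individual pencil we reduce the existence problem to a linear system, and show that no criterion of bounded order decides it in all dimensions.

## Introduction

Throughout, $M$ is a connected complex manifold of dimension $n$, and all tensors are holomorphic.

**Definition 0.1** ([Du2]). Contravariant metrics $(\,,)_1$ and $(\,,)_2$ form a *flat pencil* if, for every $\lambda$, the form $(\,,)_1-\lambda(\,,)_2$ is generically nondegenerate and flat, and its contravariant Christoffel symbols $\Gamma^{ij}_k=-g^{is}\Gamma^j_{sk}$ are the same combination of those of the two metrics. The pencil is *quasihomogeneous of degree $d$* if the gradients $E=\nabla_1\tau$, $e=\nabla_2\tau$ of some function $\tau$ satisfy
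$$[e,E]=e,\quad {\rm Lie}_E(\,,)_1=(d-1)(\,,)_1,\quad {\rm Lie}_e(\,,)_1=(\,,)_2,\quad {\rm Lie}_e(\,,)_2=0. \tag{0.1}$$

Below, "pencil" means a quasihomogeneous flat pencil whose second metric is nondegenerate everywhere. We write $\langle\,,\rangle$ for this metric and use it to identify vectors with covectors and to define adjoints and gradients. By [Du2, Lemma 2.3], $M$ is locally a domain in a vector space $V$ on which $\langle\,,\rangle$ and $e\ne0$ are constant and
$$E(t)=Kt+r,\qquad Ke=e,\qquad K+K^*=2-d. \tag{0.2}$$
In particular $\langle e,e\rangle=0$ unless $d=0$.

**Definition 0.2.** A *datum* is a quadruple $(V,\langle\,,\rangle,e,E)$ satisfying (0.2). Its *linear part* is obtained by forgetting $r$. A *Frobenius structure for a pencil* is a Frobenius structure with metric $\langle\,,\rangle$, unity $e$ and Euler field $E$, such that $(a,b)_1=\langle E,a\cdot b\rangle$.

In this notation Dubrovin's operator is $R=\frac{3-d}{2}-K$, and
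$$R+R^*=1,\qquad Re=\tfrac{1-d}{2}\,e,\qquad K=\tfrac{1-d}{2}+R^*. \tag{0.3}$$
A pencil is called *regular* if $R$ is invertible. Theorem 2.1 of [Du2] says that a regular pencil has a unique Frobenius structure. A remark there treats the case where $d=1$ and zero is a simple eigenvalue of $R$, which is needed in [DZ].

The theorem was extended to curved pencils in [DS] and to pencils without the function $\tau$ in [ABLR]. Both extensions keep the invertibility assumption. Non-regular pencils do occur: one on the orbit space of $B_n$ was treated separately in [ALMM], and it is noted in [St] that degeneracy of $R$ blocks the construction for pencils defined by Novikov algebras.

**Definition 0.3.** Put $P={\rm Im}\,R+\mathbb Ce$. Let $\ell$ be the codimension of $P$, and $m$ the codimension of $P+\mathbb CE(t)$ for generic $t$. A datum is *weakly regular* if one of the following holds:

1. $m=0$;
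2. $m=1$, $d=3$ and $e\in{\rm Im}(K-1)$;
3. $m=1$, $d=-1$ and $E$ has no zero in $V$.

Our main result (Theorems 2.1 and 4.1) is that **the following properties of a datum are equivalent:**

- *it is weakly regular;*
- *every pencil with this datum has a Frobenius structure on an open dense set;*
- *no pencil with this datum has two different Frobenius structures.*

Theorem 4.2 gives the optimal hypothesis on the linear part for existence on the whole of $M$. Section 5 treats individual pencils with arbitrary data.

## 1. Pencils in flat coordinates

The letters $a,b,v,w$ denote constant vectors, and $a\otimes b$ is the operator $v\mapsto\langle b,v\rangle a$. For a pencil, define operators $U$ and $\Delta_v$ by
$$(a,b)_1=\langle Ua,b\rangle,\qquad (\Delta_va)_k=a_iv_j\Gamma^{ij}_k,$$
where $\Gamma$ belongs to the first metric.

**Lemma 1.1.** *Pencils with a given datum are the same as fields of self-adjoint operators $U$ and $\Delta_v$, linear in $v$, such that*
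$$\langle(\partial_aU)b,v\rangle=\langle\Delta_bv+\Delta_vb,a\rangle, \tag{1.1}$$
$$(\partial_a\Delta_v)b=(\partial_b\Delta_v)a, \tag{1.2}$$
$$[\Delta_v,\Delta_w]=[U,\Delta_v]=0, \tag{1.3}$$
$$Ue=E,\qquad \Delta_ve=Rv. \tag{1.4}$$

*Proof.* For a pencil these identities are Lemmas 0.1, 2.2 and 2.5 of [Du2].

Conversely, (1.1) with $a=e$ and $a=E$ gives
$$\partial_eU=1,\qquad \partial_EU=R^*U+UR.$$
By (0.3) these imply (0.1), with $\tau=\langle e,t\rangle$. The first also shows that $U-\lambda$ is generically invertible. By (1.1), self-adjointness and $[U,\Delta_v]=0$, the tensor $\Delta$ gives the contravariant Levi-Civita connection of every $U-\lambda$. Its curvature [Du2, (0.9)] vanishes by (1.2) and (1.3). ∎

The subspace
$$P^\perp=\{\xi:\ R\xi=\xi,\ \langle\xi,e\rangle=0\}$$
lies in $P$, so it is isotropic. For $\xi\in P^\perp$, the function $\langle\xi,E\rangle$ has gradient $\frac{3-d}2\xi$. Hence $m=\max(\ell-1,0)$ for $d\ne3$, while for $d=3$ the subspace $P+\mathbb CE(t)$ does not depend on $t$.

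If $m\geq1$, then $n\ge4$. Indeed, either $\ell\ge2$, or $d=3$ and $R$ has the eigenvalues $-1,0,1,2$.

We describe a symmetric trilinear form $c$ by the operators $C_a$ with $\langle C_ab,v\rangle=c(a,b,v)$.

**Lemma 1.2.** *Frobenius structures for a pencil are the symmetric forms $c$ with*
$$C_e=1,\qquad C_E=U,\qquad C_{Rv}=\Delta_v, \tag{1.5}$$
$$[C_a,C_b]=0,\qquad \partial_aC_b=\partial_bC_a. \tag{1.6}$$

*Proof.* The formula $\Delta_v=C_{Rv}$ for a Frobenius manifold is [Du2, Lemma 1.1]. Equations (1.6) express associativity and the local existence of a potential. When a potential exists, the remaining axiom ${\rm Lie}_Ec=(3-d)c$ reads
$$\partial_a(C_E)=R^*C_a+C_aR. \tag{1.7}$$
Under (1.5), equation (1.7) is (1.1). ∎

## 2. From weakly regular pencils to Frobenius manifolds

**Theorem 2.1.** *A pencil with weakly regular datum has a Frobenius structure on an open dense subset of $M$, and at most one on any open set. The structure is defined on all of $M$ if $\ell=0$, or if $\ell=1$, $d=-1$ and $n\ge3$.*

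Let $A_t$ be the commutative algebra generated by $1$, $U$ and the $\Delta_v$ at the point $t$. Let $W_t$ be the smallest $U$-invariant subspace containing $P$. By (1.4),
$$P+\mathbb CE\subset W_t\subset A_te.$$
The next lemma uses the standard device of recovering a multiplication from a cyclic vector; compare the generation condition of [HM].

**Lemma 2.1.** *On the open set where $A_te=V$, there is exactly one symmetric form $c$ satisfying (1.5) and $[C_a,C_b]=0$. On the open set where $W_t=V$, it is a Frobenius structure.*

*Proof.* If $X\in A_t$ and $Xe=0$, then $XA_te=0$. So $X\mapsto Xe$ is an isomorphism $A_t\to V$. Let $a\mapsto C_a$ be its inverse, which is holomorphic in $t$. The $C_a$ commute and are self-adjoint, and $C_ab=C_aC_be=C_ba$. They satisfy (1.5) by (1.4). Any other solution consists of operators that commute with $A_t$ and have the same values on $e$, so it coincides with this one.

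Put $T=\partial_aC_b-\partial_bC_a$. Then $Te=0$, and $TRv=\partial_a(\Delta_vb)-\partial_b(\Delta_va)=0$ by (1.2). By (1.1), $\partial_aU=C_a-[R,C_a]$. Differentiating $[U,C_b]=0$ gives
$$[U,\partial_aC_b]=[[R,C_a],C_b].$$
The right side is symmetric in $a,b$ by the Jacobi identity. Thus $T$ commutes with $U$ and kills $P$, so it kills $W_t$. ∎

*Proof of Theorem 2.1.* We first show that $W_t=V$ on a dense set. This is clear if $m=0$.

Let $m=1$, and suppose that $W_t\neq V$ on an open set. At its generic points $W_t^\perp=(P+\mathbb CE)^\perp$ is a $U$-invariant line, spanned by a field $\xi$ with values in $P^\perp$. Write $U\xi=u\xi$. Since $\Delta_v\xi=\Delta_v\Delta_\xi e=\Delta_\xi Rv$, equation (1.1) gives $(\partial_aU)\xi=(1+R^*)\Delta_\xi a$. Therefore
$$(1+R^*)\Delta_\xi a+(U-u)\partial_a\xi=(\partial_au)\,\xi. \tag{2.1}$$

Suppose $d=3$. We may take $\xi$ constant, and then $\partial_eu=1$. By hypothesis $e=(1+R)v$ for some $v$. Pairing (2.1) with $v$ gives $\langle a,\xi\rangle=(\partial_au)\langle\xi,v\rangle$. For $a=e$ this says $\langle\xi,v\rangle=0$. Hence $\xi=0$, a contradiction.

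Suppose $d=-1$. Then $P^\perp$ has a basis $e,\xi_0$, and we may take
$$\xi=\tfrac12\langle e,E\rangle\xi_0-\tfrac12\langle\xi_0,E\rangle e.$$
Choose $a$ with $\langle a,e\rangle=0$ and $\langle a,\xi_0\rangle=1$, so that $\partial_a\xi=-e$. Here $1+R^*=K$, and $K$ fixes $e$ and $\xi$. So (2.1) gives
$$E=K\big(\Delta_\xi a+ue-(\partial_au)\xi\big).$$
Thus $r\in{\rm Im}\,K$ and $E$ has a zero, again a contradiction.

Lemma 2.1 now gives existence on a dense set, and uniqueness follows by continuity. If $\ell=0$, then $W_t=V$ everywhere.

Finally let $\ell=1$, $d=-1$, $n\ge3$. Then ${\rm Im}\,R=P=e^\perp$, and this subspace is not isotropic. So $\langle\Delta_v\Delta_we,e\rangle=\langle Rw,Rv\rangle\ne0$ for some $v,w$, and $A_te=V$ everywhere. Thus $c$ is defined on all of $M$, and (1.6) extends by continuity. ∎

**Remark.** The theorem covers every pencil with $n\le3$, and every pencil with $\dim\ker R=1$ and $d\ne3$. The proof works unchanged for real smooth pencils.

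## 3. From null hypersurfaces to Frobenius manifolds

To prove that weak regularity is necessary, we need very degenerate Frobenius manifolds with a prescribed datum.

**Lemma 3.1.** *Let $\omega$ be a null vector with $\langle\omega,e\rangle=1$. There is a Frobenius algebra on $V$ with unity $e$ in which $a\cdot b=\langle a,b\rangle\omega$ for $a,b\perp\omega$. Its multiplication operators satisfy*
$$C^\omega_b=b\otimes\omega+\omega\otimes b-\langle b,e\rangle\,\omega\otimes\omega\qquad(b\perp\omega). \tag{3.1}$$
*If $X$ is self-adjoint and $Xe=X\omega=0$, then for all $a$*
$$[C^\omega_a,X]=\omega\otimes Xa-Xa\otimes\omega. \tag{3.2}$$

*Proof.* We have $V=\mathbb Ce\oplus\omega^\perp$. Triple products in $\omega^\perp$ vanish, and double products are orthogonal to $\omega^\perp$. This gives associativity and invariance. Formula (3.1) is checked on $e$ and on $\omega^\perp$, and it implies (3.2). ∎

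Now fix a datum, a point $t_0$, and vectors $b_1,\dots,b_p$, where $p\ge0$. Put $\beta_j(\sigma)=\exp(\sigma R^*)b_j$, and assume that
$$E(t_0)=\sum_j\langle b_j,e\rangle b_j,\qquad \langle\beta_j(\sigma),\beta_k(\sigma')\rangle=0\quad\text{for } j\ne k \text{ and all }\sigma,\sigma'. \tag{3.3}$$
Introduce variables $u,\sigma_1,\dots,\sigma_p$, write $\beta_j=\beta_j(\sigma_j)$, and set
$$B=\sum_j\int_0^{\sigma_j}\beta_j(\sigma)\otimes\beta_j(\sigma)\,{\rm d}\sigma,\qquad \gamma=t_0+Be,\qquad \nu=t-ue-\gamma,$$
$$s=\langle\nu,e\rangle,\qquad \delta_j=\langle\nu,R^*\beta_j\rangle-\langle\beta_j,e\rangle\langle\beta_j,\beta_j\rangle .$$
Consider the equations
$$\langle\nu,\nu\rangle=0,\qquad\langle\nu,\beta_j\rangle=0\quad(j=1,\dots,p). \tag{3.4}$$

**Theorem 3.1.** *(1) If $\omega$ is a constant null vector with $\langle\omega,e\rangle=1$ and $K^*\omega=\omega$, then $C^\omega$ is a Frobenius structure with the given datum.*

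*(2) Near a solution of (3.4) with $s\,\delta_1\cdots\delta_p\ne0$, these equations determine $u$ and the $\sigma_j$ as functions of $t$. Put $\omega=\nu/s$ and $\zeta_j=\beta_j-\langle\beta_j,e\rangle\omega$. Then*
$$C_a=C^\omega_a-\sum_j\frac{\langle\zeta_j,a\rangle}{\delta_j}\,\zeta_j\otimes\zeta_j \tag{3.5}$$
*is a Frobenius structure with the given datum.*

*Proof.* (1) The operator $Q=1-K$ kills $e$ and preserves $\omega^\perp$. It satisfies $Q+Q^*=d$ and $Q\omega=d\,\omega$. Hence $Q$ is a derivation of the algebra. For a constant multiplication this is the homogeneity axiom.

(2) The Jacobian of (3.4) in $(u,\sigma)$ is triangular, with diagonal $-2s,\delta_1,\dots,\delta_p$. Implicit differentiation gives
$$\nabla u=\omega,\qquad\nabla\sigma_j=-\zeta_j/\delta_j.$$

The $\zeta_j$ are orthogonal to $e$, to $\omega$ and to each other. So $c$ is symmetric and $C_e=1$. Write (3.5) as $C_a=C^\omega_a+X_a$. Then $X_ab=X_ba$ and $[X_a,X_b]=0$, so $[C_a,C_b]=0$ by (3.2).

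Put $H=u+s^{-1}\nu\otimes\nu+B$. The vector
$$\partial_a\nu=a-(\partial_au)e-\sum_j(\partial_a\sigma_j)\langle\beta_j,e\rangle\beta_j$$
is orthogonal to $\omega$. By (3.1), $\partial_a(s^{-1}\nu\otimes\nu)=C^\omega_{\partial_a\nu}$. Therefore
$$\partial_aH=C^\omega_a+\sum_j(\partial_a\sigma_j)\big(\beta_j\otimes\beta_j-\langle\beta_j,e\rangle C^\omega_{\beta_j}\big)=C^\omega_a+\sum_j(\partial_a\sigma_j)\,\zeta_j\otimes\zeta_j=C_a .$$
This proves $\partial_aC_b=\partial_bC_a$.

It remains to prove (1.7). We have $E(\gamma)=\sum_j\partial\gamma/\partial\sigma_j$, because the two sides agree at $\sigma=0$ by (3.3) and have the same derivatives by (0.3). Hence the vector field $E+u\partial_u+\sum_j\partial_{\sigma_j}$ sends $\nu$ to $K\nu$. It multiplies $\langle\nu,\nu\rangle$ by $2-d$ and $\langle\nu,\beta_j\rangle$ by $\frac{3-d}2$, so it is tangent to the solution set of (3.4). Consequently
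$$\partial_Eu=u,\qquad\partial_E\sigma_j=1,\qquad\partial_E\nu=K\nu,\qquad\partial_Es=(1-d)s.$$
Using (0.3) and $\beta_j'=R^*\beta_j$, we obtain $C_E=\partial_EH=R^*H+HR+{\rm const}$. Differentiating along $a$ gives (1.7). ∎

**Remark.** The level sets of $u$ are null hypersurfaces, namely envelopes of light cones. For $p=0$, $t_0=0$ and $\langle e,e\rangle=0$, the potential is $\langle t,t\rangle^2/(8\langle t,e\rangle)$. This is the image of the cubic potential in (1) under the inversion symmetry of [Du1, Appendix B].

## 4. From Frobenius manifolds to non-Frobenius pencils

**Theorem 4.1.** *For every datum that is not weakly regular, there exist a pencil with no Frobenius structure on any open set, and a pencil whose Frobenius structures include a family depending on an arbitrary function of one variable.*

Fix such a datum; then $m\geq1$. Put $\kappa=\frac{3-d}2$. On affine functions $y$ with $\partial_ey=0$, consider the operator
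$$Dy=\kappa y-\partial_Ey,\qquad\text{for which}\quad\nabla(Dy)=R^*\nabla y.$$
Let $\mathcal F_0$ be its generalized kernel. The gradients of the elements of $\mathcal F_0$ fill the subspace
$$L=G\cap e^\perp,\qquad G=\ker(R^*)^n .$$
The subspace $G$ is isotropic because $R+R^*=1$. The space $\mathcal F_0$ contains the nonzero constants exactly when $d=3$.

We have $\dim\ker D=m+1$. For $d\ne3$, the kernel consists of the functions $\langle\xi,E\rangle$ with $\xi\in P^\perp$. For $d=3$, it consists of all affine functions with gradient in $(P+\mathbb CE)^\perp$.

Call a $D$-invariant subspace $\mathcal F\subset\mathcal F_0$ *admissible* if $\dim(\mathcal F\cap\ker D)\ge2$ and there are $z\in\mathcal F$ and $w\in V$ with
$$\partial_wz=1,\qquad Rw\in\mathbb Ce. \tag{4.1}$$

**Lemma 4.1.** *The space $\mathcal F_0$ is admissible. Suppose $m\geq2$ and $d\in\{3,-1\}$, and put $y_0=1$ or $y_0=\langle E,e\rangle$ respectively. Then some admissible $\mathcal F$ does not contain $y_0$.*

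*Proof.* The orthogonal complement of $\{w:Rw\in\mathbb Ce\}$ is $R^*(e^\perp)$, which meets $L$ in $R^*L$. So $w$ exists for a given $z$ as soon as $\nabla z\notin R^*L$. Since $R^*$ is nilpotent on $L\ne0$, the space $\mathcal F_0$ contains such a $z$.

For the second claim, note that $y_0\in\ker D$. Choose a Jordan basis of $D$ on $\mathcal F_0$ in which $y_0$ is the eigenvector of one chain. Let $\mathcal F$ be the span of the other $m$ chains, and let $z$ be the top of one of them. Then $z\notin D\mathcal F_0+\mathbb Cy_0$, so $\nabla z\notin R^*L$. ∎

**Lemma 4.2.** *There are an admissible $\mathcal F$, a structure from Theorem 3.1, and a function $\mu$, such that*
$$\partial_\omega y=\mu y,\qquad\partial_{\beta_j}y=0\qquad\text{for all }y\in\mathcal F. \tag{4.2}$$

*Proof.* Suppose first that $d\in\{1,3\}$ and $e\notin{\rm Im}(K-1)$. Choose $\omega$ with $K^*\omega=\omega$ and $\langle\omega,e\rangle=1$. Then $R\omega=\frac{1+d}2\omega$, so $\omega$ is null and orthogonal to $L$. Use Theorem 3.1(1) with $\mathcal F=\mathcal F_0$ and $\mu=0$. This settles the case $d=3$, $m=1$.

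In the remaining cases we use Theorem 3.1(2). Take $\mathcal F$ not containing $y_0$ if $m\geq2$ and $d\in\{3,-1\}$, and take $\mathcal F=\mathcal F_0$ otherwise. Then $1\notin\mathcal F$, so the common zero set $Z$ of $\mathcal F$ is a nonempty affine subspace. It is invariant under translation along $e$, and $E$ is tangent to it. If $d\ne3$, then $\partial_E$ is invertible on $\mathcal F$, so every point at which $E\perp\nabla\mathcal F$ lies in $Z$.

If $t_0\in Z$ and $b_j\perp\nabla\mathcal F$, then $\beta_j\perp\nabla\mathcal F$ and $\partial_\nu y=y$ for $y\in\mathcal F$. So (4.2) holds with $\mu=1/s$. It remains to choose such $t_0$ and $b_j$ satisfying (3.3), together with a vector $\nu$ that solves (3.4) at $u=\sigma=0$ with $s\,\delta_1\cdots\delta_p\ne0$.

*Case 1: $E$ vanishes at some $t_0\in Z$.* Take $p=0$ and any null $\nu$ with $\langle\nu,e\rangle\ne0$. This case includes $d=-1$, $m=1$, because the datum is not weakly regular.

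*Case 2: $E$ has no zero on $Z$, and $\langle E,e\rangle\not\equiv0$ on $Z$.* After a translation along $e$, we find $t_0\in Z$ at which $\langle E,e\rangle$ and $\langle E,E\rangle$ are both nonzero. The vector $E(t_0)$ is not proportional to $e$, since otherwise $E$ would vanish on $t_0+\mathbb Ce$. Take $p=1$ and
$$b_1=E(t_0)/\sqrt{\langle E(t_0),e\rangle}.$$
The space $b_1^\perp$ is nondegenerate and spanned by null vectors, so it contains a null $\nu$ with $\langle\nu,e\rangle\ne0$. If $\nu$ is small, then $\delta_1\ne0$.

*Case 3: $E$ has no zero on $Z$, and $\langle E,e\rangle\equiv0$ on $Z$.* Then $\langle E,e\rangle\in\mathcal F$, so $(1-d)e\in L$ and $d=\pm1$. The value $d=-1$ is excluded by Case 1 and the choice of $\mathcal F$. Thus $d=1$, $K=R^*$ and $\langle E,e\rangle\equiv0$ on $V$. Moreover $E$ has no zero in $V$, and $e=Rv$ for some $v$, by the first paragraph of the proof.

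Choose $t_0$ with $r_0=E(t_0)\in G$. Then $t_0\in Z$ and $r_0\notin{\rm Im}\,K$. Since $Re=0$, there is $b_1\in G$ with $\langle b_1,e\rangle=1$. Take $p=2$ and $b_2=\sqrt{-1}\,(b_1-r_0)$. Both curves $\beta_j$ lie in the isotropic space $G$, and (3.3) holds. Also $\delta_j=\langle\nu,Kb_j\rangle$.

We claim that $Kb_j$ is not in the span of $b_1$ and $r_0$. Otherwise, being orthogonal to $e$, it would be a multiple of $r_0$, hence zero. But $\langle Kb_j,v\rangle=\langle b_j,e\rangle\ne0$.

So there is $\nu$ orthogonal to $b_1$ and $r_0$ with $\delta_1\delta_2\ne0$. Adding elements of $G$ to $\nu$ preserves these properties. Add a multiple of $Kb_1$ to make $\nu$ null, and then a multiple of $b_1$ to make $s\ne0$. ∎

Let $\pi:V\to\mathcal F^*$ be the evaluation map, $\pi'$ its linear part, and $N$ the operator on $\mathcal F^*$ dual to $D$. Then
$$\pi'e=0,\qquad\pi'R=N\pi',\qquad\pi'E=\kappa\pi-N\pi,\qquad\pi'\omega=\mu\pi. \tag{4.3}$$
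We regard the elements of $\mathcal F$ as linear functions on $\mathcal F^*$. Fix independent $y_1,y_2\in\mathcal F\cap\ker D$, and put $\rho=y_1/y_2$. It is nonconstant on $V$.

**Lemma 4.3.** *There are rational functions $f_q(x)$ of $x\in\mathcal F^*$, linear in $q\in\mathcal F^*$ and homogeneous of degree one in $x$, such that*
$$f_x(x)=0,\qquad\partial_{Nq}f_{q'}=\partial_{Nq'}f_q. \tag{4.4}$$
*They pull back to rational functions on $V$, and $f_{\pi'w}\circ\pi$ is not affine.*

*Proof.* If $N=0$, we may take $y_1=z$. Put $f_q=\rho^2\big(y_1(q)\,y_2-y_2(q)\,y_1\big)$. Then (4.4) holds, and $f_{\pi'w}=y_2(\rho^2-\rho^3\partial_wy_2)$.

If $N\ne0$, extend $D$ to the derivation $\partial_{Nx}$ of rational functions. Choose $y\in\mathcal F$ with $Dy\ne0$ and $D^2y=0$. Then $\theta=y/Dy$ satisfies $D\theta=1$. Put
$$\chi=y_2\rho^2,\qquad \psi=\chi\sum_{j\ge0}\frac{(-\theta)^{j+1}}{(j+1)!}\,D^jz,\qquad f_q=z(q)\,\chi+\partial_{Nq}\psi .$$
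The sum is finite, and $D\psi=-\chi z$ by telescoping. Hence $f_x(x)=0$. The second identity in (4.4) holds because $\partial_{Nq}\chi=0$. By (4.1) and (4.3), $N\pi'w=0$, so $f_{\pi'w}=\chi$.

In both cases $f_{\pi'w}$ has the form $y_2k(\rho)$ with $k''\ne0$. Its Hessian on $V$ is $y_2k''(\rho)\nabla\rho\otimes\nabla\rho\ne0$. ∎

*End of the proof of Theorem 4.1.* Let $C$ be the structure from Lemma 4.2, restricted to a domain where the functions above are regular. Consider self-adjoint operators $X$ with image in $\nabla\mathcal F$ and $X\omega=0$. The product of any two of them is zero. By (4.2) they kill $e$ and all $\zeta_j$, so (3.2) gives
$$[C_a,X]=\omega\otimes Xa-Xa\otimes\omega. \tag{4.5}$$

Let $\tilde X_q$ be the Hessian of $f_q$, and let $\tilde h(q,q')=\partial_qf_{q'}+\partial_{q'}f_q$. By homogeneity, $\tilde X_q(x,\cdot)=0$. Differentiating $f_x(x)=0$ twice gives $\tilde h=-\tilde X_x$. By (4.4), $\tilde X_q(Nq',\cdot)=\tilde X_{q'}(Nq,\cdot)$. Hence
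$$\tilde h(x,\cdot)=0,\qquad \tilde h(Nq,\cdot)=\tilde X_q(\kappa x-Nx,\cdot).$$
Let $X_v$ and $h$ be the pullbacks of $\tilde X_{\pi'v}$ and $\tilde h$ to $V$. By (4.3) they belong to the class of operators just considered, and
$$X_vRv'=X_{v'}Rv,\qquad X_vE=hRv. \tag{4.6}$$

Put
$$U=C_E+h,\qquad\Delta_v=C_{Rv}+X_v .$$
Equations (1.1), (1.2) and (1.4) hold by construction. Equation (1.3) follows from (4.5) and (4.6). So this is a pencil with the given datum.

Write $Rw=\alpha e$. By (1.5), a Frobenius structure on an open set would force $\Delta_w=\alpha$ there. But $\Delta_w=\alpha+X_w$, and $X_w\ne0$ on a dense set. This proves the first assertion.

For the second, take the pencil of $C$ itself. Let $\Phi$ be the third derivative of $y_2^2k(\rho)$, where $k$ is arbitrary. Thus $\Phi=y_2^2k'''(\rho)\,({\rm d}\rho)^3$. The form ${\rm d}\rho$ kills $P$, $E$ and $\omega$. Hence $C+\Phi$ satisfies (1.5), and it satisfies (1.6) by (4.5). ∎

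**Example 4.1.** Take coordinates $t^1,x,y,\tau$ with metric $2\,{\rm d}t^1{\rm d}\tau+2\,{\rm d}x\,{\rm d}y$, and let
$$e=\partial_1,\qquad E=t^1\partial_1-x\partial_x-2\tau\partial_\tau,\qquad d=3.$$
The construction gives a linear metric whose nonzero components are
$$g^{1\tau}=g^{xy}=t^1,\qquad g^{x\tau}=-x,\qquad g^{\tau\tau}=-2\tau,\qquad g^{xx}=4y.$$
Here $R\,\partial_y=0$ but $\Delta_{\partial_y}\ne0$, so this pencil is nowhere Frobenius. By the Remark in Section 2, four is the smallest dimension of such an example.

Regularity depends only on the linear part of the datum. Among hypotheses of this kind the optimal ones are as follows.

**Theorem 4.2.** *Fix a linear part.*

*(1) All pencils with this linear part are Frobenius on an open dense set if and only if $\ell=0$, or $\ell=1$ and $d\ne3$, or $\ell=1$ and $e\in{\rm Im}(K-1)$.*

*(2) All pencils with this linear part are Frobenius on their whole domain if and only if $\ell=0$, or $\ell=1$, $d=-1$ and $n\ge3$.*

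*Proof.* The condition in (1) says that the datum $E=Kt$ is weakly regular. It implies weak regularity for every $r$. So (1) follows from Theorems 2.1 and 4.1.

In (2), sufficiency is part of Theorem 2.1. For necessity take $E=Kt$. By (1) we may assume that this datum is weakly regular and $\ell=1$. By uniqueness, it suffices to find a Frobenius structure with a pole along a hypersurface across which $C_E$ and all $C_{Rv}$ extend. The extended operators form a pencil by Lemma 1.1.

For $n\le3$ the cases to be treated are $n=2$, $d=-1$ and $n=3$, $d=0$. In each the linear part is unique up to isomorphism and rescaling of the metric. We use the known potentials (see [ALMM])
$$F=\tfrac12(t^1)^2y+\tfrac12y^2\log y,\qquad E=t^1\partial_1+2y\partial_y,$$
$$F=\tfrac16(t^1)^3+t^1xy+\tfrac16x^3y+\tfrac12y^2\log y,\qquad E=t^1\partial_1+\tfrac12x\partial_x+\tfrac32y\partial_y .$$
Their only singular third derivative is $F_{yyy}=1/y$, so $C_E$ and $C_{Rv}$ are polynomial.

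Let $n\ge4$ and $d\ne-1$. Let $\xi$ span $P^\perp$; it is not proportional to $e$. Put $\epsilon=\langle e,e\rangle$ and $k=\frac{1+d}2$, and recall that $\epsilon=0$ unless $d=0$. Apply Theorem 3.1(2) with
$$p=1,\qquad b_1=e+\xi,\qquad t_0=\epsilon(e+2\xi).$$
In the variable $\varsigma=\exp(k\sigma_1)$ we have
$$\beta_1=\varsigma e+\xi,\qquad \nu=t-ue-\epsilon(\varsigma^2e+2\varsigma\xi),\qquad \delta_1=\varsigma(ks-\epsilon^2\varsigma^2).$$
Choose a null $t_*\perp\xi$ with $\langle t_*,e\rangle\ne0$; it exists because $n\ge4$. At $(t,u,\varsigma)=(t_*,0,0)$, equations (3.4) hold, and their Jacobian determinant in $(u,\varsigma)$ is $-2s^2\neq0$. So $u$ and $\varsigma=-\langle\xi,t\rangle/s$ are holomorphic near $t_*$.

Since $\zeta_1=\xi+\varsigma(e-\epsilon\omega)$, the structure (3.5) has a pole along $\varsigma=0$. On the other hand, $\langle\zeta_1,E\rangle=-\delta_1$ and $\langle\zeta_1,Rv\rangle$ are divisible by $\varsigma$. So $C_E$ and $C_{Rv}$ are holomorphic. ∎

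## 5. The existence problem for a given pencil

Now let the datum be arbitrary. By (1.5), a necessary condition for a Frobenius structure is that, at each point,
$$\alpha+\alpha'U+\Delta_v=0\quad\text{whenever}\quad\alpha e+\alpha'E+Rv=0. \tag{5.1}$$

**Theorem 5.1.** *Suppose that (5.1) holds near a point $t_*$ and that $\dim(P+\mathbb CE)$ is constant near $t_*$. Then there is a function $F$ near $t_*$ whose third derivatives $C$ satisfy (1.5). The germs of Frobenius structures for the pencil are exactly the forms $C+\Phi$, where $\Phi$ is the third derivative of a function on the $\ell$-dimensional space $V/P$ solving the linear system*
$$\Phi_E=0,\qquad[C_a,\Phi_b]+[\Phi_a,C_b]=-[C_a,C_b]. \tag{5.2}$$
*In particular, they form an affine space, possibly empty.*

*Proof.* For $a=\alpha e+Rv\in P$, the operator $S_a=\alpha+\Delta_v$ is well defined by (5.1). By (1.2) it is the Hessian of a unique function $G_a$ vanishing at $t_*$ together with its gradient. For $a,b\in P$ we have $S_ab=S_aS_be=S_ba$, so $\partial_bG_a=\partial_aG_b$. Hence there is $F_0$ with $\partial_aF_0=G_a$ for all $a\in P$.

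Let $C^0$ be the third derivative of $F_0$, and put $h=U-C^0_E$. For $a\in P$ we have $ha=US_ae-S_aE=0$. If $E\in P$ near $t_*$, then $h=0$ by (5.1), and we take $F=F_0$.

Otherwise $E(t_*)\notin P$. Writing $F''$ for the Hessian, any function satisfies
$$\partial_E(F'')=\big(\partial_EF-(3-d)F\big)''+R^*F''+F''R. \tag{5.3}$$
By (1.1), $U-R^*F_0''-F_0''R$ is constant. So (5.3) shows that $h=\psi''$ for some function $\psi$. Since $h$ kills $P$, we may take $\psi$ to be a function on $V/P$. The field $E$ descends to $V/P$ and is nonzero there at $t_*$. So we can solve $\partial_E\phi-(3-d)\phi=\psi$ on $V/P$. By (5.3), $F=F_0+\phi$ satisfies (1.5).

Two third derivatives satisfying (1.5) differ by the third derivative $\Phi$ of a function on $V/P$ with $\Phi_E=0$. The operators $\Phi_a$ kill $P$ and take values in $P^\perp\subset P$, so $\Phi_a\Phi_b=0$. Associativity of $C+\Phi$ is therefore (5.2). ∎

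The solvability of (5.2) cannot be replaced by a condition of bounded order.

**Theorem 5.2.** *For every $k\ge2$ there is a pencil of dimension $2k+10$ with no Frobenius structure on any open set, whose $(k-2)$-jet at each point is that of the pencil of a Frobenius manifold with the same datum.*

*Proof.* Take coordinates $t^1,\tau,z,z^*$ and $x_i,y_i$ for $0\le i\le k+2$. Put
$$F=\tfrac12(t^1)^2\tau+t^1\Big(zz^*+\sum_ix_iy_i\Big)+\sum_{i=0}^k\frac{x_iz^{i+2}}{(i+1)(i+2)}+\Psi(y,z),$$
$$E=t^1\partial_1-\sum_i\big(y_i\partial_{y_i}+2x_i\partial_{x_i}\big)-3z^*\partial_{z^*}-4\tau\partial_\tau,\qquad d=5,$$
with $e=\partial_1$ and metric $\partial_1F''$. The space $P$ is spanned by the coordinate fields other than the $\partial_{y_i}$.

Let $S$ be the Hessian, in the variables $y$ alone, of $\sum_{i=0}^kz^i\,\partial\Psi/\partial y_i$. Write $a_z=\partial_az$. For any $\Psi$,
$$\langle[C_a,C_b]v,w\rangle=b_zv_zS(a,w)+a_zw_zS(b,v)-a_zv_zS(b,w)-b_zw_zS(a,v). \tag{5.4}$$
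Indeed, both sides vanish if an argument is $\partial_1$ or $\partial_\tau$. For the other coordinate fields, only the pairs $(x_i,y_i)$ contribute to $\langle C_bv,C_aw\rangle-\langle C_av,C_bw\rangle$, and the terms in which $\partial\Psi/\partial y_i$ is differentiated in $z$ cancel. In particular, $C$ is associative if and only if $S=0$.

Let $\Psi=\varphi(z)\,y_0\chi$, where $\chi=y_{k+1}^2/y_{k+2}$. Then $\partial_EF=-2F$, and $S=\varphi(z)\chi''$ kills $P$ and $E$. By (5.4), the operators $U=C_E$ and $\Delta_v=C_{Rv}$ commute. They therefore form a pencil on $\{y_{k+2}\neq0\}$, by Lemma 1.1.

By Theorem 5.1, a Frobenius structure for this pencil amounts to replacing $\Psi$ by $\Psi+\phi(y)$ so that $S$ vanishes. The $(y_{k+1},y_{k+1})$ component of this condition is
$$\frac{2\varphi(z)}{y_{k+2}}+\sum_{i=0}^kz^i\,\frac{\partial^3\phi(y)}{\partial y_i\,\partial y_{k+1}^2}=0 .$$
It forces $\varphi$ to be a polynomial of degree at most $k$. Conversely, if $\varphi=\sum_{i\le k}\varphi_iz^i$, then $\phi=-\chi\sum_i\varphi_iy_i$ gives a Frobenius structure.

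Now take $\varphi=z^{k+1}$. The pencil is nowhere Frobenius. Since $E$ has no $\partial_z$ component, $U$ involves only $\varphi,\varphi',\varphi''$. At any point we may replace $\varphi$ by its Taylor polynomial of degree $k$ there. This gives the pencil of a Frobenius manifold with the same $(k-2)$-jet at that point. ∎
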